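\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Qed}{\rule{2.5mm}{3mm}}
\newenvironment{proof}{{\noindent\sc Proof. }}{\hfill$\Qed$\par\medskip}
\newenvironment{proofof}[1]{{\noindent\sc Proof of #1. }}{\hfill$\Qed$\par\medskip}
\newcommand{\step}[1]{\par\medskip\noindent{\sc #1}}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
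\newcommand{\G}{\overline{G}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\bf\large INTERSECTION DENSITY OF TRANSITIVE GROUPS\\ OF DEGREE $pq$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A set of permutations is {\em intersecting} if any two of its members agree on some point. The {\em intersection density} $\rho(G)$ of a transitive group $G$ is the size of its largest intersecting subset divided by the order of a point stabilizer. We determine $\rho(G)$ for all transitive groups of degree $pq$, where $q<p$ are primes, apart from certain primitive groups with socle $\PSL(2,p)$ and $p=2q-1$, for which we give an upper bound. The density is $1$ unless $G$ is $A_5$ of degree $10$ or a solvable group built on a cyclic code with no word of full weight. In the latter case it is $\max\{1,q/d\}$ for an explicit divisor $d$ of $p-1$. This settles a conjecture of Behajaina, Maleki and Razafimahatratra, and it answers a question of Meagher: in degree $3p$ the density is always $1$, $3/2$ or $3$.
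\end{abstract}

\begin{quotation}
\noindent{\em Math. Subj. Class.:} 05C25, 20B25, 20C33.
\end{quotation}

\section{Introductory remarks}
\label{sec:intro}

Let $G$ be a transitive permutation group on a finite set $V$. A subset $\F$ of $G$ is {\em intersecting} if for all $g,h\in\F$ there is a point $v$ with $g(v)=h(v)$, that is, if $h^{-1}g$ is never a {\em derangement} (a permutation without fixed points). The {\em intersection density} of $G$, introduced by Li, Song and Pantangi \cite{LSP}, is
$$
\rho(G)=\frac{\max\{|\F|\colon \F\subseteq G \textrm{ is intersecting}\}}{|G_v|}.
$$
A point stabilizer is intersecting, so $\rho(G)\ge 1$. As in \cite{MRS}, we write $\I_n$ for the set of intersection densities of transitive groups of degree $n$, and $I(n)$ for its largest element.

Hujdurovi\'c, Kutnar, Maru\v si\v c and Miklavi\v c \cite{HKMM} proved that $\I_n=\{1\}$ for prime powers $n$ (see also \cite{LSP}) and that $\I_{2p}=\{1,2\}$ for odd primes $p$. They also listed the groups of degree $2p$ with density $2$. Degree $pq$, with $q<p$ odd primes, behaves differently. Cyclic codes give groups of density $q$ \cite{HKKMMO}, and non-integral densities occur as well \cite{BMR,R23}. This paper is motivated by the following three problems.

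\begin{question}
\label{que:3p}
{\rm (Meagher, see \cite[Question~9.4]{R23})}
Is $\I_{3p}\subseteq\{1,\frac32,3\}$ for every prime $p\ge5$?
\end{question}

\begin{conjecture}
\label{conj:kernel}
{\rm \cite[Section~1]{BMR}}
Let $q<p$ be odd primes, and let $G$ be a transitive group of degree $pq$ with a unique system of blocks, these being of size $q$. Suppose that the action on the blocks has non-trivial kernel and image $\G$. If $\G$ is doubly transitive then $\rho(G)=1$. If $\G=\ZZ_p\rtimes\ZZ_k<\AGL(1,p)$ then $\rho(G)$ is $1$ or $q/d$ for a divisor $d\le q$ of $k$.
\end{conjecture}

\begin{conjecture}
\label{conj:quasi}
{\rm \cite[Section~1]{BMR}}
If $q<p$ are odd primes then every quasiprimitive group of degree $pq$ has intersection density $1$.
\end{conjecture}

Razafimahatratra \cite{R23} proved Conjecture~\ref{conj:quasi} for primitive groups outside three families and one further socle (see Proposition~\ref{pro:primitive}). Behajaina, Maleki and Razafimahatratra \cite{BMR} showed that an imprimitive group of density greater than $1$ has no derangement in the kernel of its action on blocks. Maleki and Razafimahatratra \cite{MR} answered Question~\ref{que:3p} for groups which are not quasiprimitive, provided that $p$ is not a Fermat prime.

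To state our result, let $q<p$ be primes and let $G$ be transitive of degree $pq$. We say that $G$ is of {\em code type} if it is solvable and has a system $\B$ of $p$ blocks of size $q$ such that the kernel of the action on $\B$ is non-trivial and contains no derangement. In this case $d(G)$ denotes the order of the group induced on $\B$ by the pointwise stabilizer of a block; it divides $p-1$. We say that $G$ is {\em exceptional} if it is primitive, $p=2q-1\ge13$, and its socle is either $\PSL(2,p)$ acting on the pairs of points of the projective line or $\PSL(2,61)$ acting on the cosets of $A_5$.

\begin{theorem}
\label{the:main}
Let $G$ be a transitive permutation group of degree $pq$, where $q<p$ are primes.
\begin{enumerate}[(i)]
\itemsep=0pt
\item If $G$ is of code type then $\rho(G)=\max\{1,q/d(G)\}$.
\item If $G$ is $A_5$ acting on $10$ points then $\rho(G)=2$.
\item If $G$ is exceptional then $\rho(G)\le (q-1)/2$.
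\item In all other cases $\rho(G)=1$.
\end{enumerate}
\end{theorem}

For $q=2$ this is the classification of \cite{HKMM}. For general $q$ it covers all imprimitive groups and two of the three primitive families left open in \cite{R23}. We have not been able to find the exact density of the exceptional groups, which according to Conjecture~\ref{conj:quasi} should be $1$.

\begin{corollary}
\label{cor:problems}
The answer to Question~\ref{que:3p} is affirmative, Conjecture~\ref{conj:kernel} is true, and Conjecture~\ref{conj:quasi} is true for all groups which are not exceptional.
\end{corollary}

Let $\Delta(p,q)$ be the set of those divisors $d<q$ of $p-1$ for which some non-zero cyclic code of length $p$ over $\FF_q$ has no word of weight $p$ and is invariant under the group of multipliers of order $d$.

\begin{corollary}
\label{cor:spectrum}
Let $q<p$ be primes.
\begin{enumerate}[(i)]
\itemsep=0pt
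\item If $p\ne 2q-1$ then $\I_{pq}=\{1\}\cup\{q/d\colon d\in\Delta(p,q)\}$.
\item For all $p$ and $q$, a transitive group $G$ of degree $pq$ has density $q$ if and only if it is of code type with $d(G)=1$, or is $A_5$ of degree $10$. Hence $I(pq)=q$ if and only if some non-zero cyclic code of length $p$ over $\FF_q$ has no word of weight $p$.
\end{enumerate}
\end{corollary}

The last condition has recently been related to cyclically covering subspaces \cite{LY}.

\section{Preliminaries}
\label{sec:pre}

For a group $X$ we write $X^\#=X\setminus\{1\}$. The setwise and pointwise stabilizers of a set $B$ in $G$ are $G_B$ and $G_{(B)}$.

\subsection{Transitive groups of prime degree}
\label{ssec:prime}

The next result depends on the classification of finite simple groups.

\begin{proposition}
\label{pro:prime}
{\rm \cite{DM,Gur}}
A transitive group of prime degree $p$ is either a subgroup of $\AGL(1,p)$ or almost simple. In the second case its socle $S$ is doubly transitive and is one of the following: $A_p$ with $p\ge7$; $\PSL(2,11)$ or $M_{11}$ with $p=11$; $M_{23}$ with $p=23$; $\PSL(n,\ell)$ with $p=(\ell^n-1)/(\ell-1)\ge5$.
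\end{proposition}

We call the last possibility the {\em linear case}; it includes $A_5\cong\SL(2,4)$. Since $p$ is prime, $n$ is prime and $\gcd(n,\ell-1)=1$, so that $S=\SL(n,\ell)\cong\PGL(n,\ell)$. If $n=2$ then $\ell\ge4$ is even, and if $n\ge3$ then $\ell$ is not a square. We may assume that $S$ acts on the points of $\PG(n-1,\ell)$. A point stabilizer has the form $H=U\rtimes L$, where $U$ is elementary abelian of order $\ell^{n-1}$ and $L\cong\GL(n-1,\ell)$ is transitive on $U^\#$. The same holds for a hyperplane stabilizer. A Sylow $p$-subgroup $P$ of $S$ is a self-centralizing Singer cycle of order $p$, and has index $n$ in its normalizer.

\subsection{Bounds on the intersection density}

\begin{proposition}
\label{pro:basic}
Let $G$ be transitive on $V$.
\begin{enumerate}[(i)]
\itemsep=0pt
\item {\rm\cite[Lemma~6.5]{MRS}} If $G_1\le G$ is transitive then $\rho(G)\le\rho(G_1)$.
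\item {\rm\cite{GM}} If $G$ has $|V|$ elements no two of which agree on a point, for instance a regular subgroup, then $\rho(G)=1$.
\item {\rm\cite{MST}} If $G$ is doubly transitive then $\rho(G)=1$.
\end{enumerate}
\end{proposition}

The part of the next lemma on blocks of size $p$ is known \cite{HKKMMO}.

\begin{lemma}
\label{lem:cycle}
Let $G$ be transitive of degree $pq$, where $q<p$ are primes, with a non-trivial block system $\B$. If some $c\in G$ fixes every block and acts on it as a single cycle, then $\rho(G)=1$. Such an element exists if the blocks have size $p$.
\end{lemma}

\begin{proof}
Since $|\B|$ is prime, some $g\in G$ permutes the blocks in a single cycle. No two of the $pq$ elements $g^ic^j$, where $0\le i<|\B|$ and $0\le j<pq/|\B|$, agree on a point, so Proposition~\ref{pro:basic}(ii) applies. If the blocks have size $p$, then a Sylow $p$-subgroup $P$ fixes each of the $q$ blocks and induces on it a group of order $p$. The $q$ subgroups $P_{(B)}$ of index $p$ cannot cover $P$, and we take $c$ outside their union.
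\end{proof}

We use the weighted ratio bound (see \cite{GM,MST}) in the following form. For a character $\chi$ and a non-empty set $D\subseteq G$, let $\chi[D]$ be the average of $\chi$ over $D$.

\begin{lemma}
\label{lem:ratio}
Let $G$ be transitive on $V$, let $D_1,\dots,D_k$ be non-empty sets of derangements, and let $w_1,\dots,w_k$ be real weights with sum $|V|-1$. If
$$
\Lambda(\chi):=\chi(1)+\sum_i w_i\operatorname{Re}\chi[D_i]\ \ge\ 0
$$
for all $\chi\in\Irr(G)$, then $\rho(G)=1$.
\end{lemma}

\begin{proof}
Spread the weight $w_i$ evenly over $D_i$, add weight $1$ at the identity, and average the resulting function over conjugation and inversion to obtain a class function $f$. The symmetric matrix $A=(f(g^{-1}h))_{g,h\in G}$ has row sums $|V|$ and eigenvalues $\Lambda(\chi)/\chi(1)\ge0$. If $x$ is the characteristic vector of an intersecting set $\F$, then $|\F|=x^TAx\ge|V||\F|^2/|G|$.
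\end{proof}

\subsection{Characters}

The following facts come from \cite[Sections~6, 7 and 9]{DL}; see also \cite[Chapter~7]{Carter}.

\begin{proposition}
\label{pro:DL}
Let $S$ be a finite reductive group in characteristic $r$, let $T$ be a maximal torus of $S$, and let $R_T^\theta$, $\theta\in\Irr(T)$, be the Deligne--Lusztig characters.
\begin{enumerate}[(i)]
\itemsep=0pt
\item If $t\in T$ is regular and $\chi\in\Irr(S)$ then $\chi(t)=\sum_\theta\la\chi,R_T^\theta\ra\theta(t)$.
\item If $\theta$ is in general position then $(-1)^sR_T^\theta$ is irreducible of degree $|S|_{r'}/|T|$, where $s$ is the difference of the relative ranks of $S$ and $T$. It is orthogonal to $R_{T'}^{\theta'}$ unless $(T',\theta')$ is conjugate to $(T,\theta)$.
\item A constituent of $R_T^1$ is orthogonal to every $R_{T'}^{\theta'}$ with $\theta'\ne1$.
\item $R_T^\theta(u)=1$ for every regular unipotent element $u$.
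\end{enumerate}
\end{proposition}

If $T=C_S(Y)$ for a subgroup $Y\le T$ of prime order, then the Weyl group of $T$ embeds in $\mathrm{Aut}(Y)$. Hence every $\theta$ which is non-trivial on $Y$ is in general position.

\begin{proposition}
\label{pro:chars}
\begin{enumerate}[(i)]
\itemsep=0pt
\item {\rm\cite{GLL}} Every irreducible character of $\PGL(n,\ell)$ takes the value $0$, $1$ or $-1$ on the class of regular unipotent elements.
\item {\rm\cite{Brauer}} Let a prime $r$ divide the order of a group exactly once. If an irreducible character is constant on the elements of order divisible by $r$, then its value there is $0$, $1$ or $-1$.
\item {\rm\cite[Theorem~3.1]{TZ}} Let $n\ge5$ be odd and $\ell\ge3$. An irreducible character of $\SL(n,\ell)$ of degree less than $\frac{(\ell^n-1)(\ell^{n-1}-\ell^2)}{(\ell-1)(\ell^2-1)}$ is a constituent of the permutation character on non-zero vectors.
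\end{enumerate}
\end{proposition}

\section{Imprimitive groups with trivial kernel}
\label{sec:trivial}

In this section and the next, $q<p$ are primes and $G$ is a transitive group of degree $pq$ with a system $\B$ of $p$ blocks of size $q$. The group induced on $\B$ is $\G$, and $K$ is the kernel of $G\to\G$. We begin with two lemmas on the linear case, in the notation of Subsection~\ref{ssec:prime}. Note that for every character $\chi$ of $S$,
\begin{equation}
\label{eq:P}
\chi(1)+(p-1)\chi[P^\#]=p\,\la\chi|_P,1_P\ra\ge0 .
\end{equation}

\begin{lemma}
\label{lem:unipotent}
In the linear case let $n\ge3$, let $\ell$ be a power of $q$, and let $u\in S$ be regular unipotent. Then $\chi(1)+(p-1)\chi[P^\#]+p(q-1)\chi(u)\ge0$ for all $\chi\in\Irr(S)$.
\end{lemma}

\begin{proof}
Let $k=\la\chi|_P,1_P\ra$. By (\ref{eq:P}) and Proposition~\ref{pro:chars}(i) we may assume that $\chi(u)=-1$, and we must show that $k\ge q-1$. For $\theta\ne1$ the character $R_P^\theta$ is irreducible, because $n-1$ is even, and it takes the value $1$ at $u$. So $\chi$ is none of these characters, and by Proposition~\ref{pro:DL}(i) it has a constant integer value on $P^\#$. Now $p\equiv1\pmod q$, and $\chi(1)\equiv\chi(u)\pmod q$ since $u$ is a $q$-element. Thus (\ref{eq:P}) gives $k\equiv-1\pmod q$, and so $k\ge q-1$.
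\end{proof}

For $n=2$ the next lemma overlaps with the results of \cite{R23} on $\PSL(2,k^2)\le\mathrm{PSp}(4,k)$.

\begin{lemma}
\label{lem:scalars}
In the linear case let $q$ divide $\ell-1$, and let $S$ act on the $pq$ classes of non-zero vectors of $\FF_\ell^n$ modulo $q$-th powers of scalars. Then $\rho(S)=1$.
\end{lemma}

\begin{proof}
Let $A$ be the set of elements of $\FF_\ell^*$ which are not $q$-th powers. An element of $S$ is a derangement exactly when all its eigenvalues in $\FF_\ell$ lie in $A$. A non-trivial character $\lambda$ of $\FF_\ell^*$ has average $0$ or $-1/(q-1)$ on $A$. We apply Lemma~\ref{lem:ratio}.

Suppose that $n=2$. Give weight $y=p(q-1)/2$ to $D=\{\diag(a,a^{-1})\colon a\in A\}$ and weight $y+p-1$ to $P^\#$. The Steinberg character has values $1$ on $D$ and $-1$ on $P^\#$, so $\Lambda=0$. A character of degree $p$ vanishes on $P^\#$ and has values $\lambda(a)+\lambda(a^{-1})$ on $D$ with $\lambda\ne1$, so $\Lambda\ge p-2y/(q-1)=0$. A character of degree $\ell-1$ vanishes on $D$ and has average $2/\ell$ on $P^\#$, so $\Lambda>0$.

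Now let $n\ge3$. Write $\FF_\ell^n=\FF_\ell\oplus\FF_{\ell^{n-1}}$ and let $T=\{\diag(N(t)^{-1},t)\colon t\in\FF_{\ell^{n-1}}^*\}$, where $N$ is the norm to $\FF_\ell$. For $a\in A$ let $D_a$ consist of the elements of $T$ for which $N(t)^{-1}=a$ and $\FF_\ell(t)=\FF_{\ell^{n-1}}$. Their only eigenvalue in $\FF_\ell$ is $a$. Give weight $p-1$ to $P^\#$ and weight $p(q-1)/|A|$ to each $D_a$. If $\mu(\chi)$ is the average of the numbers $\chi[D_a]$, then
$$
\Lambda(\chi)=\chi(1)+(p-1)\chi[P^\#]+p(q-1)\operatorname{Re}\mu(\chi).
$$
By (\ref{eq:P}), $\Lambda(\chi)\ge0$ whenever $\mu(\chi)=0$.

The permutation character on non-zero vectors has the following constituents: the trivial character; a character of degree $p-1$, which vanishes on each $D_a$; and the characters of degree $p$ induced from the non-trivial characters $\lambda$ of $\FF_\ell^*$, viewed as characters of $H$. The latter vanish on $P^\#$ and equal $\lambda(a)$ on $D_a$. So $\Lambda\ge0$ for all of these. Let $\chi$ be any other irreducible character.

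\step{Case 1:} $n=3$. We use the character table in \cite{St}. The characters of degrees $(\ell+1)p$ and $(\ell-1)^2(\ell+1)$ vanish on each $D_a$. Those of degrees $\ell^3$ and $\ell p$ are non-negative on $P^\#$ and have modulus $1$ on each $D_a$, while $p(q-1)<\ell^3$. The remaining characters have degree $(\ell-1)p$, vanish on $P^\#$, and have values $-\omega(t)-\omega(t^\ell)$ on $D_a$, where $\omega$ is a character of $\FF_{\ell^2}^*$ which is non-trivial on $\ker N$. The sum of $\omega$ over a coset of $\ker N$ is zero, and $D_a$ is obtained from such a coset by deleting at most two of its $\ell+1$ elements. Hence $|\mu(\chi)|\le4/(\ell-1)$. Since $4(q-1)\le4(\ell-2)\le(\ell-1)^2$, we get $\Lambda(\chi)\ge0$.

\step{Case 2:} $n\ge5$. Proposition~\ref{pro:chars}(iii) gives $\chi(1)\ge p\ell^{n-3}$. Put $h=(n-1)/2$. At most $\sum_{i\le h}(\ell^i-1)\le2(\ell^h-1)$ non-zero elements of $\FF_{\ell^{n-1}}$ fail to generate it over $\FF_\ell$, whereas each fibre of $N$ has $|T|/(\ell-1)\ge4(\ell^h-1)$ elements. Thus $|D_a|\ge|T|/(2(\ell-1))$. An element of $\bigcup_aD_a$ has centralizer $T$ and exactly $n-1$ conjugates in this union. So $\la\chi,\chi\ra=1$ implies
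$$
\sum_{a\in A}\sum_{t\in D_a}|\chi(t)|^2\le(n-1)|T|,
\qquad\textrm{and similarly}\qquad
\sum_{t\in P^\#}|\chi(t)|^2\le np .
$$
As $|A|\ge(\ell-1)/2$, the Cauchy--Schwarz inequality yields $|\mu(\chi)|\le2\sqrt n$ and $(p-1)|\chi[P^\#]|\le p\sqrt n$. Therefore
$$
\Lambda(\chi)\ge p\big(\ell^{n-3}-(2\ell-3)\sqrt n\big)\ge0,
$$
because $2\ell-3\le\ell^2/3$ and $\sqrt n\le3^{n-4}\le3\ell^{n-5}$.
\end{proof}

\begin{lemma}
\label{lem:trivial}
If $K=1$ then $\rho(G)=1$.
\end{lemma}

\begin{proof}
The socle $S$ of $G\cong\G$ is transitive on $\B$. If it is intransitive on $V$, then its orbits are blocks of size $p$ and Lemma~\ref{lem:cycle} applies. So assume that $S$ is transitive. Then $S$ is non-abelian simple, the stabilizer $H$ of a block $B$ has a subgroup of index $q$, and it suffices to prove that $\rho(S)=1$.

Outside the linear case $H$ is $A_{p-1}$, $A_5$, $M_{10}$ or $M_{22}$. This leaves only $S=\PSL(2,11)$ with $q=5$ and $S=M_{11}$ with $q=2$. The first group has a regular subgroup $\ZZ_{11}\rtimes\ZZ_5$. In the second the point stabilizer is $A_6$. We give weight $10$ to the elements of order $11$ and weight $11$ to those of order $8$. By \cite{Atlas}, the characters of degrees $1,10,11,16,44,45,55$ have $\Lambda=22,0,0,11,44,44,66$, respectively, and Lemma~\ref{lem:ratio} applies.

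In the linear case $U$ is an abelian minimal normal subgroup of $H$. If it acted non-trivially on $B$ it would act faithfully and regularly, giving $\ell^{n-1}=q$. This is impossible, since $\ell$ is not prime when $n=2$. Hence $H$ acts on $B$ through $L$. If $L_0=\SL(n-1,\ell)$ acts trivially on $B$, then $q$ divides $\ell-1$ and the action of $S$ is the one in Lemma~\ref{lem:scalars}.

Otherwise $n\ge3$ and $L_0$ is transitive on $B$. If $L_0$ is solvable then $n=3$ and $(\ell,q)$ is $(2,2)$, $(2,3)$ or $(3,3)$. If not, then $\PSL(n-1,\ell)$ is a simple group of prime degree $q$. Since $n-1$ is even, Proposition~\ref{pro:prime} forces $n=3$, and either $q=\ell+1$ or $\ell=q\in\{5,7,11\}$. In the first case $\ell$ would be a square, and $\ell=7,11$ give $p=57,133$. So $(\ell,q)=(5,5)$.

For $(\ell,q)=(2,3)$ there is a regular subgroup $\ZZ_7\rtimes\ZZ_3$. In the other three cases $\ell=q$. A regular unipotent element $u\in H$ fixes no block other than $B$, and maps to a transvection of $L_0$. The $L$-conjugates of this transvection generate $L_0$, so $u$ acts on $B$ as a $q$-cycle. Thus $u$ is a derangement. By Lemma~\ref{lem:unipotent}, we may apply Lemma~\ref{lem:ratio} with weight $p-1$ on $P^\#$ and weight $p(q-1)$ on $\{u\}$.
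\end{proof}

\section{Imprimitive groups with non-trivial kernel}
\label{sec:kernel}

The next lemma is a refinement of the reduction in \cite{BMR}.

\begin{lemma}
\label{lem:structure}
Let $K\ne1$. If $K$ contains a derangement then $\rho(G)=1$. Otherwise the blocks can be identified with $\FF_q$ so that $G\le\AGL(1,q)\wr S_p$ and the following hold, where $Q$ is the group of all translations in $G$, identified with a linear code $C\le\FF_q^p$.
\begin{enumerate}[(i)]
\itemsep=0pt
\item $Q$ is transitive on each block, and $C$ has no word of weight $p$.
\item $G/Q$ is a group of monomial matrices preserving $C$, and $K/Q$ consists of scalars.
\item $\dim C\ge2$. If $q$ is odd then $C$ has no word of weight $1$ or $2$, and so $\dim C\le p-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every non-trivial normal subgroup of $G$ inside $K$ is transitive on each block. By Lemma~\ref{lem:cycle} we may assume that $K$ has no derangement of order $q$. We shall deduce (i)--(iii), and also that $K$ has no derangement at all. Note that a $G$-invariant equivalence relation on $\B$ is either equality or universal.

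Suppose that $K$ is not solvable, and let $K_0$ be the last term of its derived series. The group induced by $K$ on a block $B$ is almost simple with a transitive socle $S_B$, and its quotient by $S_B$ is cyclic by the Frattini argument. So $K_0$ induces $S_B$. The kernels $(K_0)_{(B)}$ are either all equal or pairwise distinct. In the first case $K_0$ is faithful on each block, and in the second $K_0=\prod_BS_B$. In both cases $K_0$ has a derangement of order $q$, a contradiction.

Hence $K$ is solvable and induces on each block a group with a normal subgroup of order $q$. Choose coordinates in which these subgroups are the translation groups. They are permuted by $G$, so $G\le\AGL(1,q)\wr S_p$. Taking linear parts maps $G$ onto a monomial group, with kernel $Q$, and this group preserves $C$. The image of $K$ is diagonal, so its order is prime to $q$. Thus $Q\ne1$, and (i) follows.

The diagonal entries define $p$ characters of $K/Q$, which are either all equal or pairwise distinct. If they were distinct, $C$ would be spanned by coordinate vectors, and so would be all of $\FF_q^p$. This proves (ii). It also shows that an element of $K\setminus Q$ fixes a point in every block, so $K$ has no derangement.

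An invariant subspace of dimension $1$ has full support, so $\dim C\ge2$. A word of weight $1$ would give $C=\FF_q^p$. If there is a word of weight $2$ then, using a $p$-cycle in $\G$, we can number the blocks so that each $\{i,i+1\}$ is the support of a word. For odd $q$, a combination of words with supports $\{1,2\}$ and $\{2,3\}$ has support $\{1,2,3\}$. Adding words with supports $\{4,5\},\dots,\{p-1,p\}$ gives a word of weight $p$. This proves (iii).
\end{proof}

We keep this notation, fix a block $B$, and let $\lambda\colon G_B\to\FF_q^*$ send an element to the linear coefficient of its action on $B$. Then $\ker\lambda=G_{(B)}Q$ and $K\cap\ker\lambda=Q$. So for a group of code type,
\begin{equation}
\label{eq:d}
d(G)=|\ker\lambda:Q| .
\end{equation}
The following lemma extends the computations for $q=2$ in \cite{HKMM} and for $q=3$ in \cite{MR}.

\begin{lemma}
\label{lem:solvable}
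If $G$ is of code type then $\rho(G)=\max\{1,q/d(G)\}$.
\end{lemma}

\begin{proof}
Put $d=d(G)$ and $M=\ker\lambda$. Let $R$ be a transversal for $M$ in $G_B$. The quotient of two elements of $RQ$ either lies in $Q$ or acts on $B$ with linear coefficient different from $1$. In both cases it has a fixed point. So $RQ$ is an intersecting set of size $|G_B|/d=q|G_v|/d$, which gives the lower bound.

Let $P$ be a Sylow $p$-subgroup of $G$; it has order $p$. Since $\G\le\AGL(1,p)$ and $K/Q$ is central in $G/Q$, the subgroup $PK/Q=(PQ/Q)\times(K/Q)$ is normal in $G/Q$. Hence $PQ$ is normal in $G$. Therefore $G_1=PM$ is a transitive subgroup of order $pd|Q|$, with $(G_1)_B=M$ and $G_1\cap K=Q$. Its point stabilizers have order $d|Q|/q$.

Let $\F\subseteq G_1$ be intersecting. Elements of $PQ\setminus Q$ fix no block, so $\F$ meets at most one coset of $Q$ inside each of the $d$ cosets of $PQ$. If $\F$ lies in a single coset of $Q$ then $|\F|\le|Q|$. Otherwise, given a coset $gQ$, choose $h\in\F\setminus gQ$. The elements of $h^{-1}gQ$ all induce the same non-identity permutation of $\B$. This permutation fixes at most one block, on which these elements act as translations. So at most $|Q|/q$ of them have a fixed point, and $|\F\cap gQ|\le|Q|/q$. In this case $|\F|\le d|Q|/q$. We conclude that $\rho(G)\le\rho(G_1)\le\max\{1,q/d\}$.
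\end{proof}

\begin{lemma}
\label{lem:nonsolvable}
If $K\ne1$ and $\G$ is not solvable then $\rho(G)=1$.
\end{lemma}

\begin{proof}
We may assume that (i)--(iii) of Lemma~\ref{lem:structure} hold. Let $S$ be the socle of $\G$. Its preimage in $G/Q$ is a central extension of $S$, whose derived subgroup is perfect and maps onto $S$. A scalar $z$ in this subgroup has determinant $z^p=1$, and so $z=1$ as $p>q$. Passing to a transitive subgroup, we may therefore assume that $K=Q$ and $G/Q=S$. The $S$-module $W=\FF_q^p$ is then induced from the character $\lambda$ of $H=G_B/Q$.

Let $P$ be a Sylow $p$-subgroup of $S$ and let $e=|N_S(P):P|$. Burnside's transfer theorem gives $e\ge2$. As in \cite{HKMM}, we consider the preimage $G_1$ of $N_S(P)$ in $G$. It is of code type, and by (\ref{eq:d}) we have $d(G_1)=e$ if $\lambda$ is trivial on $N_S(P)\cap H$. By Lemma~\ref{lem:solvable} we may assume that $d(G_1)<q$. In particular $q$ is odd, so that $2\le\dim C\le p-2$.

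\step{Case 1:} $S$ is $A_p$ with $p\ge7$, $\SL(3,2)$, $\PSL(2,11)$, $M_{11}$ or $M_{23}$.

For $A_p$ we have $\lambda=1$, and the proper non-zero submodules of $W$ have dimensions $1$ and $p-1$ \cite{Mor}, a contradiction. For the other four groups $\lambda^2=1$ and $e=3,5,5,11$, respectively. Hence $e=d(G_1)<q<p$, and it follows that $q$ does not divide $|S|$. If $\lambda=1$, then $W$ is the sum of irreducible modules of dimensions $1$ and $p-1$, by double transitivity. If $\lambda\ne1$, then $S$ is $\SL(3,2)$ or $M_{11}$ and $W$ is irreducible \cite{Atlas}. Again there is no possibility for $C$.

\step{Case 2:} $S=\SL(n,\ell)\ne\SL(3,2)$ and $q$ does not divide $\ell$.

Here $H/H'$ has order $\ell-1$, so $\lambda$ is trivial on the transvections in $H$. Let $U$ now be the group of transvections whose axis is a given hyperplane $\Pi$. It fixes the coordinate vectors of $W$ indexed by $\Pi$, and it permutes the other coordinates regularly. Thus $[W,U]$ contains words of weight $2$, and over the algebraic closure of $\FF_q$ it affords each non-trivial character of $U$ exactly once. The stabilizer of $\Pi$ permutes these characters transitively, so it acts irreducibly on $[W,U]$.

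A non-zero word fixed by $S$ would have weight $p$. So the simple group $S$ is faithful on $C$, and $[C,U]\ne0$. Hence $C\supseteq[C,U]=[W,U]$, contrary to Lemma~\ref{lem:structure}(iii).

\step{Case 3:} $S=\SL(n,\ell)$ and $\ell$ is a power of $q$.

Since $q$ is odd, $n\ge3$. Let $D$ be the preimage of $P^\#$ in $G$. An element of $G$ with regular unipotent image is a $q$-element and fixes exactly one block, on which it acts as a translation. Let $E$ be the set of such elements for which this translation is non-trivial. Both $D$ and $E$ consist of derangements. We apply Lemma~\ref{lem:ratio} with weight $p-1$ on $D$ and weight $p(q-1)$ on $E$. If $Q\le\ker\chi$ then $\Lambda(\chi)\ge0$ by Lemma~\ref{lem:unipotent}.

Suppose that $\chi\in\Irr(G)$ is afforded by a module $Z$ on which $Q$ acts non-trivially. Then $Q$ fixes no non-zero vector of $Z$, so $\chi$ sums to zero over each coset of $Q$. In particular $\chi[D]=0$.

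For $B\in\B$ let $Z_B$ be the fixed space of $Q_{(B)}$ in $Z$. The subgroups $Q_{(B)}$ have index $q$ in $Q$. They are pairwise distinct, since otherwise they would all be equal, hence trivial, and $Q$ would contain a derangement. Now $Z_B$ is the sum of the weight spaces for the characters of $Q$ with kernel $Q_{(B)}$. So the sum of the $p$ spaces $Z_B$ is direct. As $G$ permutes them transitively, $\dim Z_B\le\chi(1)/p$.

Consider a coset of $Q$ with regular unipotent image, and let $B$ be the block that it fixes. Write the coset as $gQ$ with $g\in G_{(B)}$. Then $E\cap gQ=gQ\setminus gQ_{(B)}$, and $\chi[gQ_{(B)}]=\tr(g|_{Z_B})$. Since $\chi[gQ]=0$, we obtain
$$
\big|\chi[E\cap gQ]\big|=\frac{|\tr(g|_{Z_B})|}{q-1}\le\frac{\chi(1)}{p(q-1)} .
$$
The same bound therefore holds for $|\chi[E]|$, and $\Lambda(\chi)\ge0$.
\end{proof}

\section{Primitive groups}
\label{sec:primitive}

The primitive groups of degree $pq$ are known \cite{LS,MS}. Razafimahatratra dealt with most of them, in some cases by computer. His result can be stated as follows.

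\begin{proposition}
\label{pro:primitive}
{\rm\cite[Section~1 and Table~1]{R23}}
Let $G$ be primitive of degree $pq$, where $q<p$ are odd primes. Then $\rho(G)=1$, unless possibly $G$ is exceptional or its socle is one of the following.
\begin{enumerate}[(i)]
\itemsep=0pt
\item $\Omega^\varepsilon_{2m}(2)$ acting on singular points, where $m\ge4$, $\varepsilon=\pm1$, $p=2^m-\varepsilon$ and $q=2^{m-1}+\varepsilon$.
\item $\PSL(2,q^2)$ acting on the cosets of $\PGL(2,q)$, where $q\ge5$ and $p=(q^2+1)/2$.
\end{enumerate}
\end{proposition}

The cases $m=3$ in (i) and $q=3$ in (ii) are $A_8$ of degree $35$ and $A_6$ of degree $15$, which are settled in \cite{R23}.

\begin{lemma}
\label{lem:orthogonal}
If $S$ is as in Proposition~\ref{pro:primitive}(i) then $\rho(S)=1$.
\end{lemma}

\begin{proof}
We have $|S|=2^{m(m-1)}p\prod_{i=1}^{m-1}(4^i-1)$. The orders of $2$ modulo $p$ and $q$ are $m$ and $2m-2$ if $\varepsilon=1$, and $2m$ and $m-1$ if $\varepsilon=-1$. The number $m$ in the first case, and $m-1$ in the second, is an odd prime. It follows that $p$ and $q$ divide $|S|$ exactly once, so elements of order divisible by $p$ or $q$ are derangements. Let $P$ and $Q$ be Sylow subgroups for these primes.

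The eigenvalues of an element of $S$ are closed under squaring and inversion. So an element of $P^\#$ has $2m$ distinct eigenvalues. An element of $Q^\#$ has $2m-2$ distinct eigenvalues other than $1$, and a $2$-dimensional fixed space without singular points. These elements are therefore regular, and their centralizers are the maximal tori $T_1=P$ and $T_2=Q\times X$, where $X=\Omega_2^-(2)\cong\ZZ_3$.

Let $0<w_2<pq$ satisfy $w_2\equiv0\pmod p$ and $w_2\equiv-1\pmod q$, and put $w_1=pq-1-w_2>0$. Then $w_1\equiv-1\pmod p$ and $w_1\equiv0\pmod q$. We apply Lemma~\ref{lem:ratio} with weight $w_1$ on $D_1=P^\#$ and weight $w_2$ on $D_2=Q^\#\times X$. Let $\chi\in\Irr(S)$, and call $\theta\in\Irr(T_i)$ {\em generic} if it is non-trivial on $P$ (for $i=1$) or on $Q$ (for $i=2$). Generic characters are in general position.

Suppose first that $\chi=\pm R_{T_i}^\theta$ with $\theta$ generic. Since $|S|_{2'}\ge45pq(2^{m-1}-\varepsilon)$, we have $\chi(1)>pq$. By Proposition~\ref{pro:DL}, $\chi$ vanishes on $D_{3-i}$. On $D_i$ it is, up to sign, a sum of at most $r-1$ generic characters, where $r=p$ for $i=1$ and $r=q$ for $i=2$. Each of them has average $0$ or $-1/(r-1)$ on $D_i$. Hence $|\chi[D_i]|\le1$ and $\Lambda(\chi)>0$.

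Otherwise $\chi$ is orthogonal to all $R_{T_i}^\theta$ with $\theta$ generic. A non-trivial character of $T_2/Q$ has average $0$ on $D_2$. So Proposition~\ref{pro:DL}(i) shows that $\chi[D_i]$ equals $m_i:=\la\chi,R_{T_i}^1\ra$ for $i=1,2$. If $m_1=m_2=0$ then $\Lambda(\chi)=\chi(1)$. If not, then by Proposition~\ref{pro:DL}(iii) the character $\chi$ is constant on $D_1$ and on $D_2$. Every element of order divisible by $p$ is conjugate into $D_1$, and likewise for $q$ and $D_2$. Proposition~\ref{pro:chars}(ii) now gives $|m_i|\le1$. Moreover $\chi(1)\equiv m_1\pmod p$ and $\chi(1)\equiv m_2\pmod q$. Thus the integer
$$
\Lambda(\chi)=\chi(1)+w_1m_1+w_2m_2
$$
is divisible by $pq$ and greater than $-pq$, and so it is non-negative.
\end{proof}

For the second family we use a geometric argument, in which neither $p$ nor $q$ needs to be prime.

\begin{lemma}
\label{lem:subfield}
Let $q\ge5$ be an odd prime power, and let $S=\PSL(2,q^2)$ act on the cosets of $\PGL(2,q)$. Then $\rho(S)=1$.
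\end{lemma}

\begin{proof}
Let $\F$ be an intersecting set. After translating it we may assume that $1\in\F$, and we must show that $|\F|\le q^3-q$. Put $\KK=\FF_{q^2}$, choose $\eta\in\KK^*$ with $\eta^q=-\eta$, and let $R=\FF_q\cup\eta\FF_q=\{t\in\KK\colon t^2\in\FF_q\}$. A matrix of determinant $1$ which represents a non-derangement has its trace in $R$.

Write $u(\beta)=\left(\begin{smallmatrix}1&\beta\\0&1\end{smallmatrix}\right)$. The non-trivial unipotent elements of $\PGL(2,q)$ are all conjugate in it, and their centralizers in $\PGL(2,\KK)$ lie in $S$. Hence
\begin{equation}
\label{eq:bad}
gu(\beta)g^{-1}\textrm{ is a derangement if $\beta\in\FF_q^*$ and $\det g$ is a non-square in $\KK$.}
\end{equation}

Let $\MM$ be the space of $2\times2$ matrices over $\KK$, with the non-degenerate quadratic form $\det$ and its polar form $\la x,y\ra$. For invertible $y$ we have $\la x,y\ra=\det(y)\tr(xy^{-1})$. Let $X$ be the set of matrices $cx$, where $c\in R\setminus\{0\}$ and $x\in\SL(2,\KK)$ represents an element of $\F$. Then
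$$
\la x,y\ra\in R\quad\textrm{and}\quad\det x\in\FF_q^*\qquad\textrm{for all }x,y\in X .
$$

Suppose that the span of $X$ has a non-zero vector $z$ in its radical. Then $\det z=\tr z=0$. After conjugating in $S$ we may assume that $z$ is strictly upper triangular, so that $X\subseteq z^\perp$ consists of upper triangular matrices. By the condition on traces, $\F$ meets at most $2q-1$ cosets of $u(\KK)$. By (\ref{eq:bad}), $u(\KK)$ has a subgroup of order $q$ whose non-trivial elements are derangements, so each coset contains at most $q$ elements of $\F$. Thus $|\F|\le q(2q-1)\le q^3-q$.

We may therefore assume that $X\cup X^\perp$ spans $\MM$. Call an $\FF_q$-subspace $Y$ of $\MM$ {\em coherent} if it has a basis which is independent over $\KK$ and if, for each $x\in X$, the set $\la Y,x\ra$ lies in $\FF_q$ or in $\eta\FF_q$. The $\FF_q$-span of any one element of $X$ is coherent. Let $v_1,\dots,v_j$ be a basis of a coherent subspace of largest dimension, and extend it to a $\KK$-basis $v_1,\dots,v_4$ of $\MM$ by vectors from $X\cup X^\perp$. Each element of $\F$ is represented by a matrix of $X$ lying in one of the $2^{4-j}$ spaces
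$$
W=\{x\in\MM\colon\la x,v_i\ra\in c_i\FF_q\textrm{ for }1\le i\le4\},
$$
where $c_i=1$ for $i\le j$ and $c_i\in\{1,\eta\}$ for $i>j$. An $\FF_q$-basis of such a space $W$ is a $\KK$-basis of $\MM$.

\step{Case 1:} $j\le3$. A subspace $W'\le W$ of dimension greater than $j$ is not coherent. So for some $y\in X$ both $\{w\in W'\colon\la w,y\ra\in\FF_q\}$ and $\{w\in W'\colon\la w,y\ra\in\eta\FF_q\}$ are proper subspaces of $W'$, and together they cover $X\cap W'$. By induction, $X\cap W$ is covered by $2^{4-j}$ subspaces of dimension $j$. Counting projective points, we find that $|\F|$ is at most $64$, $16(q+1)$ or $2(2q^2+q+1)$ for $j=1,2,3$, respectively. For $q\ge5$ none of these exceeds $q^3-q$.

\step{Case 2:} $j=4$. Now $\F$ is a set of points of the single projective space $\PG(3,q)$ defined by $W$. On $W$ write $\det=f_1+\eta f_2$, with quadratic forms $f_1,f_2$ over $\FF_q$. Then $f_2$ vanishes on $\F$. If $f_2\ne0$, this gives $|\F|\le2q^2+q+1$. If $f_2=0$, then $\det$ is a non-degenerate form on $W$ and $\F$ consists of non-singular points. When this form is hyperbolic there are only $q^3-q$ such points.

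It remains to consider an elliptic form, which has $q^3+q$ non-singular points. The space $\HH$ of Hermitian matrices, with the form $\det$, is also elliptic. An isometry $\HH\to W$ extends to an isometry of $\MM$, which has the form $x\mapsto axb$ or $x\mapsto ax^Tb$ with $a,b\in\GL(2,\KK)$. Hence $W=a\HH b$.

The group $\GL(2,\KK)$ is transitive on the non-singular points of $\HH$ through $h\mapsto ghg^*$. Let $\Gamma$ be its subgroup of index $2$ consisting of the matrices with square determinant. For $\beta,\beta'\in\FF_q$ the matrices $h_\beta=\left(\begin{smallmatrix}\beta&1\\1&0\end{smallmatrix}\right)$ satisfy
$$
h_\beta=u(\beta/2)\,h_0\,u(\beta/2)^*\qquad\textrm{and}\qquad h_\beta h_{\beta'}^{-1}=u(\beta-\beta').
$$
Let $g$ run over the coset of $\Gamma$ on which $\det(ag)$ is a non-square. The $q$-element sets of points $\{gh_\beta g^*\colon\beta\in\FF_q\}$ then cover one $\Gamma$-orbit $O$ uniformly, and $|O|\ge(q^3+q)/2$. By (\ref{eq:bad}), $\F$ contains at most one point of each set $\{agh_\beta g^*b\colon\beta\in\FF_q\}$. So it contains at most $|O|/q$ points of $aOb$, and
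$$
|\F|\le q^3+q-\frac{q-1}{q}\,|O|\le\frac{(q^2+1)(q+1)}{2}\le q^3-q ,
$$
as required.
\end{proof}

\begin{lemma}
\label{lem:exceptional}
If $G$ is exceptional then $\rho(G)\le(q-1)/2$.
\end{lemma}

\begin{proof}
It suffices to consider the socle $\PSL(2,p)$, in which a point stabilizer has order $p-1$. Let $\F$ be an intersecting set containing $1$. The quotient of two distinct elements of $\F$ has order prime to $p$ and to $q=(p+1)/2$, so it fixes exactly two points of the projective line. The elements of $\F$ fixing a given point therefore lie in distinct cosets of the unipotent radical of its stabilizer, and there are at most $(p-1)/2$ of them. Double counting gives $2(|\F|-1)\le(p+1)(p-3)/2$. Thus $|\F|\le(p-1)^2/4$, and $\rho(G)\le(p-1)/4=(q-1)/2$.
\end{proof}

\section{Transitive groups of degree $pq$}
\label{sec:proofs}

We can now assemble the proofs of the results stated in Section~\ref{sec:intro}.

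\medskip

\begin{proofof}{Theorem~\ref{the:main}}
Part (i) is Lemma~\ref{lem:solvable} and part (iii) is Lemma~\ref{lem:exceptional}. Assume from now on that $G$ is neither of code type nor exceptional.

Suppose that $G$ is imprimitive. If it has blocks of size $p$ then $\rho(G)=1$ by Lemma~\ref{lem:cycle}. Otherwise it has blocks of size $q$, with kernel $K$. If $K=1$, or if $K$ contains a derangement, then $\rho(G)=1$ by Lemmas~\ref{lem:trivial} and~\ref{lem:structure}. In the remaining case $K$ is solvable by Lemma~\ref{lem:structure}, while $G$ is not solvable because it is not of code type. So $\G$ is not solvable, and $\rho(G)=1$ by Lemma~\ref{lem:nonsolvable}.

Suppose that $G$ is primitive. If $q$ is odd then $\rho(G)=1$ by Proposition~\ref{pro:primitive}, Lemmas~\ref{lem:orthogonal} and~\ref{lem:subfield}, and Proposition~\ref{pro:basic}(i). If $q=2$ then, by \cite{LS}, either $G$ is doubly transitive and $\rho(G)=1$, or $G$ is $A_5$ or $S_5$ of degree $10$. These two groups have densities $2$ and $1$, respectively \cite{HKMM,R21}.
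\end{proofof}

\begin{proofof}{Corollary~\ref{cor:problems}}
There are no exceptional groups with $q=3$, and $\max\{1,3/d\}\in\{1,\frac32,3\}$ for every positive integer $d$. This answers Question~\ref{que:3p}. A quasiprimitive group is not of code type, which gives the assertion on Conjecture~\ref{conj:quasi}.

In Conjecture~\ref{conj:kernel} only groups of code type need attention. If $\G=\ZZ_p\rtimes\ZZ_k$ then $d(G)$ divides $k$, as required. It remains to see that for odd $q$ no group of code type has $\G=\AGL(1,p)$. In such a group, $G$ would permute transitively the non-trivial characters of the normal subgroup $PQ/Q\cong\ZZ_p$ of $G/Q$, which acts on $\FF_q^p$ by its regular representation. The proper non-zero submodules of $\FF_q^p$ would then have dimensions $1$ and $p-1$, contradicting Lemma~\ref{lem:structure}(iii).
\end{proofof}

\begin{proofof}{Corollary~\ref{cor:spectrum}}
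Let $d\in\Delta(p,q)$, and let $C$ be a corresponding code. The group $C\rtimes(\ZZ_p\rtimes\ZZ_d)$, acting on $\ZZ_p\times\FF_q$, is of code type and has density $q/d$ by Lemma~\ref{lem:solvable}.

Conversely, let $G$ be of code type with $d=d(G)<q$, and let $G_1$ be as in the proof of Lemma~\ref{lem:solvable}. Then $G_1/Q\cong\ZZ_p\rtimes\ZZ_d$, and $\lambda$ is trivial on $(G_1)_B$. So after rescaling the coordinates $G_1/Q$ acts by permutation matrices. Now $C$ is a cyclic code invariant under the multipliers of order dividing $d$, and $d\in\Delta(p,q)$.

Finally, $1\in\I_{pq}$ because of the regular groups, and the even weight code shows that $1\in\Delta(p,2)$, so $A_5$ contributes no further value. Both parts now follow from Theorem~\ref{the:main}.
\end{proofof}

\end{document}
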